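# Windings in the inhomogeneous model of crossing loops, and their sum rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the inhomogeneous $O(1)$ crossing loop model on a semi-infinite cylinder when the winding of each arch around the cylinder is recorded. For windings modulo any integer $k$ we obtain the entries of the ground state, their degree and their sum; the case $k=1$ is the Pfaffian sum rule of Di Francesco and Zinn-Justin. For unrestricted windings we show that the numbers of turns made by the arches are, up to order, independent geometric variables.

## 1. Introduction

The ground state of the Brauer model of crossing loops attracted attention when de Gier and Nienhuis [2] recognized degrees of algebraic varieties among its entries. Di Francesco and Zinn-Justin [1] introduced spectral parameters, which turn these entries into polynomials. They found their degree, and proved that their sum is a Pfaffian and that their sum over the permutation sector is a product. Knutson and Zinn-Justin then identified all the entries with multidegrees and treated odd sizes [3], allowed an arbitrary loop weight [4], and gave a positive formula in the permutation sector [5]. Sum rules on a strip were obtained in [6, 7].

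On the cylinder, these works record which boundary points are connected, but not how the connecting arches go around it. For non-crossing loops little is lost, since only the position of a puncture is missing, and the corresponding sum rule was proved by Di Francesco, Zinn-Justin and Zuber [8]. With crossings, each arch can wind any number of times. The complete ground state has infinitely many entries, and to our knowledge it has not been computed.

We compute it here. If windings are recorded modulo $k$, the ground state normalized to have coprime polynomial entries has the sum
$$Z_n^{(k)}=Z_n\prod_{l=1}^{\lfloor k/2\rfloor}D_n\big(e^{2\pi i l/k}\big),$$
where $Z_n$ is the Pfaffian of [1] and $D_n(y)$ is an explicit determinant. We also find each entry and its degree, so that the degree theorem and the full sum rule of [1] are extended from $k=1$ to all $k$. The product formula of the permutation sector has a counterpart at $k=2$. If windings are not reduced, the zeros of $D_n$ give the joint law of the numbers of turns of the arches, and this law is independent of the link pattern. Finally, the coefficients of $D_n$ are multidegrees of varieties of complexes.

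The method rests on one observation. The divided difference operators of [1] represent the affine symmetric group, and its translations wind one arch at a time. Symmetric functions of these translations act as scalars. The latter fact is an instance of the large center of Cherednik algebras [9, 10], and the resulting determinant is of the kind that appears in the duality between spin chains and the Ruijsenaars–Schneider system [11]. We give a direct proof of what we need.

Section 2 defines the model and recalls the results of [1] that we use. Section 3 studies the translations. Section 4 treats windings modulo $k$, and Section 5 unrestricted windings. Open questions are listed in Section 6, and the appendices give data for $n=1,2$.

## 2. The crossing loop model with windings: transfer matrix and ground state vector

Let $N=2n$. The indices of the spectral parameters $z_i$ are read modulo $N$. We write $z_{ij}=z_i-z_j$ and, with products over $1\le i<j\le N$,
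$$\Delta=\prod z_{ij},\qquad g=\prod(1+z_{ij}),\qquad V=\prod(1-z_{ij}^2).$$

Consider a semi-infinite cylinder of square lattice of perimeter $N$. Each face receives, independently, one of the three plaquettes that pair the midpoints of its edges. In column $i$, with $v=t-z_i$, the two non-crossing plaquettes have weights $1-v$ and $v$, assigned as in [1], and the crossing one has weight $v(1-v)/2$. We fix $t$, let $z$ range over the cube $0<t-z_i<1$, and normalize the weights to probabilities. Closed loops, contractible or not, are erased.

The boundary points are connected according to a link pattern $\pi$, that is, a fixed-point-free involution of $\{1,\dots,N\}$. We denote its arches by $(i_a,j_a)$, with $i_a<j_a$ and $a=1,\dots,n$. The following is proved in [1] (Theorem 2, Lemma 2, the end of Section 3, and Theorem 5).

- The probability of $\pi$ is $\Psi_\pi/Z_n$, where the $\Psi_\pi\in\mathbb Z[z]$ are coprime, of total degree $2n(n-1)$ and of degree $N-2$ in each variable.
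- The top-degree part of $\Psi_\pi$ is $\pm\Delta/\prod_a z_{i_aj_a}$. The pattern $\pi_0$ with arches $(a,a+n)$ has $\Psi_{\pi_0}(0)=1$.
- The sum of the entries is the symmetric polynomial
$$Z_n=\frac V\Delta\,\mathrm{Pf}\left(\frac{z_{ij}}{1-z_{ij}^2}\right)_{1\le i,j\le N}.\tag{2.1}$$

Now unroll the cylinder onto a half-plane. The connectivity becomes a *periodic pattern*: a fixed-point-free involution $p$ of $\mathbb Z$ with $p(i+N)=p(i)+N$. Equivalently, $p$ is a link pattern $\pi$ together with *windings* $w\in\mathbb Z^n$, defined by
$$p(i_a)=j_a+Nw_a .$$
We write $P_p=P_{\pi,w}$ for the probability of $p$, so that $\sum_wP_{\pi,w}=\Psi_\pi/Z_n$.

The transfer matrix $T$, which adds one row of plaquettes, is a Markov kernel on periodic patterns. A row in which the two non-crossing plaquettes alternate turns back every path, and sends all patterns to one fixed pattern made of little arches $(i,i+1)$. Such a row has positive probability. Hence all boundary paths are almost surely finite, and $T$ is a strict contraction on summable vectors of sum zero. It follows that $P$ is the only summable vector of sum 1 fixed by $T$, and that it depends continuously on $z$.

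Let $\hat S_N$ be the group of bijections $u$ of $\mathbb Z$ with $u(i+N)=u(i)+N$. It acts on periodic patterns by $u\cdot p=upu^{-1}$. We write $s_{ij}$ for the periodic transposition of $i$ and $j$, $s_i=s_{i,i+1}$, and $\rho$ for the shift $i\mapsto i+1$. The Brauer generator $f_i$ acts as $s_i$. The generator $e_i$ joins the paths ending at $i$ and $i+1$ and creates the little arch $(i,i+1)$.

Let $\tau_i$ exchange $z_i$ and $z_{i+1}$, and put $x=z_i-z_{i+1}$. By Lemma 1 of [1], the operator
$$\check R_i=\frac{(1+x)(1-\frac x2f_i)-x\,e_i}{(1-x)(1+\frac x2)}$$
satisfies $T(z)\check R_i=\check R_iT(\tau_iz)$. The proof is one application of the Yang–Baxter equation inside a disk, so it remains valid for periodic patterns. Since $\check R_i$ preserves summability and the sum of the entries, uniqueness gives $P=\check R_i\,\tau_iP$.

If $p(i)\ne i+1$, then $p$ is not in the image of $e_i$, and the component $p$ of this relation can be solved as
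$$P_{s_i\cdot p}=\Theta_iP_p,\qquad \Theta_i=-\frac2x+\frac{(2-x)(1+x)}{x(1-x)}\,\tau_i .\tag{2.2}$$
Invariance under rotation gives
$$P_{\rho\cdot p}=\rho P_p,\qquad(\rho F)(z_1,\dots,z_N)=F(z_2,\dots,z_N,z_1).\tag{2.3}$$
Summing over windings, one recovers the same relations for the $\Psi_\pi$, the first one whenever $\pi$ does not connect $i$ and $i+1$.

## 3. Translations and degree

### 3.1. Winding an arch

For $1\le i<N$ we have $\Theta_i=g\,\theta_i\,g^{-1}$, where $\theta_i=\frac2x(\tau_i-1)-\tau_i$. The $\theta_i$ preserve $\mathbb Z[z]$ and generate a representation $u\mapsto\theta_u$ of $S_N$ [1, 12]. As $\rho\Theta_i\rho^{-1}=\Theta_{i+1}$, the $\Theta_i$ and $\rho$ define a representation of $\hat S_N$. From now on an element of $\hat S_N$ acts on functions through this representation, while $\tau_u$ denotes the plain substitution $z_i\mapsto z_{u(i)}$.

All these operators have the form $\sum_{u\in S_N}c_u\tau_u$, with rational coefficients whose poles lie on $z_{ij}\in\{0,\pm1\}$. They commute with multiplication by symmetric functions, and they can be applied to $P$ at every point of the cube with distinct coordinates.

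Let $X_j\in\hat S_N$ add $N$ to the integers congruent to $j$ and fix the others. These translations commute, and
$$X_1=\rho\,s_{N-1}\cdots s_1,\qquad uX_ju^{-1}=X_{u(j)} .$$
For a given link pattern $\pi$ we put $\xi_a=X_{j_a}$. We denote the unit vectors of $\mathbb Z^n$ by $\epsilon_a$.

**Lemma 1.** *If $p(j)$ does not lie between $j$ and $j+N$, then $X_jP_p=P_{X_j\cdot p}$. In particular,*
$$\xi_aP_{\pi,w}=P_{\pi,w+\epsilon_a}\quad\text{if }w_a\ne-1,\tag{3.1}$$
$$X_{i_a}X_{j_a}P_{\pi,w}=P_{\pi,w}\quad\text{for all }w.\tag{3.2}$$

*Proof.* By (2.3) we may take $j=1$. The product $s_{N-1}\cdots s_1$ carries the point 1 successively past the points $2,\dots,N$. None of these is its partner, so (2.2) applies at each step. We then apply (2.3).

For $j=j_a$ the hypothesis reads $w_a\ne-1$, which gives (3.1). For $j=i_a$ it reads $w_a\neq0$, and then $X_{i_a}P_{\pi,w}=P_{\pi,w-\epsilon_a}$. To get (3.2), apply $X_{j_a}$ first if $w_a\ne-1$, and $X_{i_a}$ first otherwise. ∎

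### 3.2. The characteristic polynomial

We need two standard symmetrization formulas, rational versions of those in [13, Ch. III].

**Lemma 2.** *With sums over $u\in S_N$,*
$$\sum_u\mathrm{sgn}(u)\,\theta_uF=\sum_u\tau_u\Big(F\prod_{i<j}\frac{z_{ij}+2}{z_{ij}}\Big),\tag{3.3}$$
$$\sum_u\theta_uF=\prod_{i<j}\frac{z_{ij}-2}{z_{ij}}\ \sum_u\mathrm{sgn}(u)\,\tau_uF.\tag{3.4}$$

*Proof.* We have $1-\theta_i=(1+\tau_i)\frac{x+2}x$ and $1+\theta_i=\frac{x-2}x(1-\tau_i)$. So both operators in (3.3) are unchanged by left multiplication by $\tau_i$, and both operators in (3.4) change sign under right multiplication by $\tau_i$. It is therefore enough to compare the coefficients of $\tau_{u_0}$, where $u_0$ is the longest permutation. On the left only $\theta_{u_0}$ contributes, and its coefficient is $\prod_{i<j}(2-z_{ij})/z_{ij}$. This gives the required value in both cases. ∎

Let $C$ be the $N\times N$ matrix with entries $1/(1+z_{ij})$, and define
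$$D_n(y)=\frac{V^2}{y^n\Delta^2}\det(yC-C^T)=\frac{V^2}{y^n\Delta^2}\det\left(\frac y{1+z_{ij}}-\frac1{1-z_{ij}}\right).\tag{3.5}$$
Transposition gives $D_n(y)=D_n(1/y)$, and (2.1) gives $D_n(1)=4^nZ_n^2$.

**Proposition 1.** *The operator $V\prod_{j=1}^N(1-yX_j)$ is multiplication by $(-y)^nD_n(y)$. Moreover $D_n(y)=\sum_{r=0}^N(-y)^{r-n}d_r$, where*
$$d_r=V\sum_{|S|=r}\ \prod_{i\in S,\ j\notin S}\frac{(z_{ij}+2)(z_{ij}-1)}{z_{ij}(z_{ij}+1)}\tag{3.6}$$
*and $S$ runs over subsets of $\{1,\dots,N\}$.*

*Proof.* We first show that symmetric polynomials in the $X_j$ are multiplication operators. The operator $\Theta_i$ commutes with $z_j$ for $j\ne i,i+1$, and $\Theta_iz_{i+1}=z_i\Theta_i+2$. Moving $z_j$ through the word for $X_1$ gives $[X_1,z_j]=2X_1s_{1j}$ for $1<j\le N$. By rotation,
$$[X_i,z_j]=2X_is_{ij}\qquad(i<j<i+N).$$
Since $X_N$ commutes with $z_1+\dots+z_N$, and $X_Ns_{N,N+i}=X_is_{iN}$, we also get $[X_N,z_N]=-2\sum_{i<N}X_is_{iN}$. The Leibniz rule now yields
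$$[X_i^r,z_N]=2\sum_{l=1}^rX_i^lX_N^{r-l}s_{iN}\quad(i<N),\qquad[X_N^r,z_N]=-\sum_{i<N}[X_i^r,z_N].$$
Thus each power sum of the $X_j$ commutes with $z_N$. It also commutes with $\rho$, hence with all the $z_i$, so it is a multiplication operator.

We evaluate the elementary symmetric polynomial $\sigma_r(X)$ by applying it to $g$. We have
$$\sigma_r(X)=\frac1{r!(N-r)!}\sum_{u\in S_N}u\,X_1\cdots X_r\,u^{-1},\qquad X_1\cdots X_r=\rho^ru',$$
where $u'\in S_N$ has sign $(-1)^{r(N-r)}$. Since $\theta_i1=-1$, every $u\in S_N$ multiplies $g$ by its sign. Also $\rho^rg=g\prod_{i\le r<j}(1-z_{ij})/(1+z_{ij})$. Therefore
$$\sigma_r(X)=\frac1{r!(N-r)!}\sum_u\mathrm{sgn}(u)\,\theta_u\Big(\prod_{i\le r<j}\frac{z_{ij}-1}{z_{ij}+1}\Big).$$
Apply (3.3), and sum first over $S_r\times S_{N-r}$, using the case $F=1$ of (3.3) in each block. The result is $d_r/V$.

Finally, row $i$ of $yC-C^T$ has entries $\frac y{z_i+1-z_j}+\frac1{z_i-1-z_j}$. Expand by rows, choosing the first term for $i\in S$ and the second for $i\notin S$. Each choice gives a Cauchy determinant, whose ratio to $\det C=(-1)^n\Delta^2/V$ is $(-y)^{|S|}$ times the product in (3.6). ∎

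By (3.2), $X_{i_a}$ acts as $\xi_a^{-1}$ on any sum of the $P_{\pi,w}$ with $\pi$ fixed, and on its images under translations. On all such functions, Proposition 1 reads
$$V\prod_{a=1}^n\big(\xi_a+\xi_a^{-1}-y-y^{-1}\big)=D_n(y).\tag{3.7}$$

**Lemma 3.** *For $y\ne0,1$, $D_n(y)$ is a symmetric polynomial in $z$ with top-degree part $(y+y^{-1}-2)^n\Delta^2$. It is not divisible by any $1+z_{ij}$, and $D_n(-1)$ is not divisible by any $2-z_{ij}$ $(i\ne j)$.*

*Proof.* The function $d_r$ is symmetric and has at most simple poles, on $z_i=z_j$. So it is a polynomial. Each product in (3.6) tends to 1 at infinity, which gives the top-degree part.

If one of the excluded divisibilities held, symmetry and degree would make $D_n$ a constant multiple of $V$, respectively of $\prod_{i<j}(4-z_{ij}^2)$. Let all differences except $z_{12}$ tend to infinity. By (3.6),
$$\frac{D_n(y)}V\longrightarrow(2-y-y^{-1})^{n-1}\Big(2-y-y^{-1}+\frac4{1-z_{12}^2}\Big).$$
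This limit is not constant, and for $y=-1$ it does not vanish at $z_{12}=2$. ∎

### 3.3. Polynomiality

For $J\subset\{1,\dots,N\}$ put $X_J=\prod_{j\in J}X_j$. The next lemma shows that a single factor $V$ clears the denominators of $X_J$, whatever the size of $J$.

**Lemma 4.** *The operator $VX_J$ preserves $\mathbb Z[z]$. It multiplies the top-degree part of a polynomial by $(-1)^n\Delta^2$, and raises its largest partial degree by at most $2(N-1)$.*

*Proof.* Write $X_J=u\rho^ru'$ with $r=|J|$ and $u,u'\in S_N$. For $F\in\mathbb Z[z]$,
$$V^2X_JF=g\,\theta_u\,\frac Vg\,\rho^r\,g\,\theta_{u'}\,\frac VgF\ \in\ g\,\mathbb Z[z].$$
So the denominator of $VX_JF$ divides $V/g=\prod_{i>j}(1+z_{ij})$. In particular it contains no factor $1+z_{1j}$. This holds for all $J$ and $F$, and $\rho(VX_JF)=VX_{J+1}(\rho F)$. By rotation, the denominator contains no factor $1+z_{ij}$ at all, so $VX_JF\in\mathbb Z[z]$.

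By (2.2), $\Theta_i$ equals $\tau_i$ up to terms that lower the total degree. Hence $X_j$ is the identity up to such terms, and the top-degree part is multiplied by that of $V$. The coefficients of $\Theta_i$ have degree at most 0 in each variable, which gives the last claim. ∎

## 4. Windings modulo $k$

### 4.1. Entries and full sum rule

When arches are joined, their displacements add. The transfer matrix therefore acts on the $k^n(2n-1)!!$ patterns $(\pi,w)$ with $w$ taken modulo $k$, and its unique stationary vector is
$$P^{(k)}_{\pi,w}=\sum_{w'\equiv w\ (\mathrm{mod}\ k)}P_{\pi,w'},\qquad0\le w_a<k.$$
Put $h=\lfloor k/2\rfloor$ and $\zeta=e^{2\pi i/k}$. Let $\delta=0$ for odd $k$ and $\delta=1$ for even $k$.

**Theorem 1.** *For all $n,k\ge1$, the ground state with windings modulo $k$ has the entries*
$$\Psi^{(k)}_{\pi,w}=V^h\prod_{a=1}^n\xi_a^{\,w_a-h}(1+\xi_a)^\delta\ \Psi_\pi .\tag{4.1}$$

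*(i) They satisfy $\Psi^{(k)}_{\pi,w}=Z_n^{(k)}P^{(k)}_{\pi,w}$, and their sum is*
$$Z_n^{(k)}=Z_n\prod_{l=1}^hD_n(\zeta^l).\tag{4.2}$$

*(ii) Each entry is a polynomial with integer coefficients, of total degree $2n(n-1)+hN(N-1)$ and of degree $N-2+2h(N-1)$ in each variable.*

*(iii) The entries have no non-constant common factor.*

*Proof of (i) and (ii).* If $0\le w_a\le k-2$, no integer congruent to $w_a$ equals $-1$. So (3.1) gives $\xi_aP^{(k)}_{\pi,w}=P^{(k)}_{\pi,w+\epsilon_a}$, and
$$P^{(k)}_{\pi,w}=\prod_a\xi_a^{w_a}\,P^{(k)}_{\pi,0},\qquad\frac{\Psi_\pi}{Z_n}=\prod_a(1+\xi_a+\dots+\xi_a^{k-1})\,P^{(k)}_{\pi,0}.$$
Insert the second relation in (4.1), and use the identity
$$\xi^{-h}(1+\xi)^\delta(1+\xi+\dots+\xi^{k-1})=\prod_{l=1}^h(\xi+\xi^{-1}-\zeta^l-\zeta^{-l}).$$
Applying (3.7) once for each $l$ gives $\Psi^{(k)}_{\pi,w}=Z_n\prod_lD_n(\zeta^l)\,P^{(k)}_{\pi,w}$. The probabilities sum to 1, which proves (i).

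When (4.1) is expanded, each $\xi_a$ has an exponent between $-h$ and $h$. Replace $\xi_a^{-1}$ by $X_{i_a}$. Each of the $2^{\delta n}$ terms then becomes a product of $h$ operators $VX_J$ applied to $\Psi_\pi$. By Lemma 4 the entry lies in $\mathbb Z[z]$, and its partial degrees are at most the stated value. Its top-degree part is $\pm2^{\delta n}\Delta^{2h+1}/\prod_az_{i_aj_a}$, so all the stated degrees are attained. ∎

Part (iii) is proved in Section 4.3, after a second sum rule.

### 4.2. Sum rule for the odd sector

Take $k=2$. The *odd sector* consists of the patterns with $w=\mathbf 1=(1,\dots,1)$, in which every arch crosses the line between columns $N$ and 1 an odd number of times. Its sum rule resembles that of the permutation sector [1, Theorem 3], with one block of $N$ variables in place of two blocks of $n$.

**Theorem 2.** *We have*
$$\sum_\pi\Psi^{(2)}_{\pi,\mathbf 1}=2^nZ_n\prod_{1\le i<j\le N}(1+z_{ij})(2-z_{ij}).\tag{4.3}$$
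*Hence the odd sector has probability $2^n\prod_{i<j}(1+z_{ij})(2-z_{ij})/D_n(-1)$.*

*Proof.* Let $\Sigma$ be the operator $\sum_{u\in S_N}u$. The set of periodic patterns with all windings odd is stable under $S_N$, and none of them has an arch $(i,i+1)$ with $1\le i<N$. By (2.2), $u\Psi^{(2)}_{\pi,\mathbf 1}=\Psi^{(2)}_{u\cdot\pi,\mathbf 1}$ for all $u\in S_N$. The left side of (4.3) therefore equals
$$\frac V{2^nn!}\ \Sigma\prod_{a=1}^n(1+X_{a+n})\,\Psi_{\pi_0}.$$

The polynomial $\Psi_{\pi_0}$ is fixed by $\rho$. For $n\ge2$ it is also fixed by each $s_is_{i+n}$, because $s_i\cdot\pi_0=s_{i+n}\cdot\pi_0$. These elements generate the group of $n$-periodic bijections of $\mathbb Z$. That group contains $s_{a,a+n}X_{a+n}$, which adds $n$ to the integers congruent to $a$ modulo $n$. So any product of distinct $X_{a+n}$ acts on $\Psi_{\pi_0}$ as an element of $S_N$, which is absorbed by $\Sigma$. The left side of (4.3) is thus $V\,\Sigma\Psi_{\pi_0}/n!$.

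Every link pattern is reached from $\pi_0$ by a sequence of $s_i$ with $i<N$. Steps acting on a little arch $(i,i+1)$ do nothing and can be omitted. Hence $\Psi_\pi=u\Psi_{\pi_0}$ for some $u\in S_N$, and $\Sigma\Psi_\pi$ does not depend on $\pi$. Summing over $\pi$ gives
$$(2n-1)!!\ \Sigma\Psi_{\pi_0}=Z_n\,\Sigma1 .$$
To evaluate $\Sigma1$, apply (3.4) to $1/g=V^{-1}\prod_{i<j}(1-z_{ij})$. The numerator has the degree of $\Delta$, so only its top-degree part survives antisymmetrization. We find
$$\Sigma1=N!\,\frac gV\prod_{i<j}(2-z_{ij}).$$
Since $N!=2^nn!\,(2n-1)!!$, this proves (4.3). ∎

### 4.3. Coprimality

*Proof of Theorem 1 (iii).* Suppose that an irreducible polynomial $G$ divides all the entries, and hence their sum (4.2). Then $G$ does not divide $V$. Indeed $1+z_{ij}$ divides no $D_n(\zeta^l)$, by Lemma 3, and it does not divide $Z_n$, which is symmetric of degree less than $N(N-1)$.

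For odd $k$, the entries with $w=(h,\dots,h)$ are the $V^h\Psi_\pi$. The $\Psi_\pi$ are coprime, so we have a contradiction.

For even $k$, the entries with $w\in\{h-1,h\}^n$ are $V^{h-1}$ times those of $\Psi^{(2)}$. So $G$ divides all entries of $\Psi^{(2)}$. By (i), $\sum_w\Psi^{(2)}_{\pi,w}=D_n(-1)\Psi_\pi$ for each $\pi$, so $G$ divides $D_n(-1)$. It also divides (4.3), and Lemma 3 then shows that it divides $Z_n$.

The top-degree part of $G$ therefore divides both $\Delta^2$ and $\Delta\,\mathrm{Pf}(1/z_{ij})$. This Pfaffian has a true pole on every hyperplane $z_i=z_j$: its residue there is a smaller Pfaffian of the same form, which is nonzero by induction. So these two polynomials are coprime, again a contradiction. ∎

### 4.4. Pfaffian form and homogeneous limit

For odd $k$ the sum rule is a single Pfaffian of size $kN$. If $R$ is the matrix of a $k$-cycle, then
$$Z_n^{(k)}=\pm\,2^{-n}\Big(\frac V\Delta\Big)^k\,\mathrm{Pf}\big(C\otimes R-C^T\otimes R^T\big).$$
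Indeed, after diagonalizing $R$, both sides have the square $4^{-n}\prod_{y^k=1}D_n(y)$. For even $k$ the product (4.2) ends with
$$D_n(-1)=(-4)^n\,\frac{V^2}{\Delta^2}\,\det\Big(\frac1{1-z_{ij}^2}\Big),$$
which is, up to a constant, the rational Izergin–Korepin determinant of size $N$ with equal row and column parameters.

The Taylor expansion of $1/(1+z-z')$ gives the homogeneous limit of (3.5):
$$D_n(y)\big|_{z=0}=y^{-n}\det\left[\big((-1)^iy-(-1)^j\big)\binom{i+j}i\right]_{0\le i,j<N}.$$
For odd $k$, the entry $V^h\Psi_{\pi_0}$ equals 1 at $z=0$. All the homogeneous probabilities are therefore integer multiples of one of them. This extends to every odd $k$ the integrality observed in [2] and proved in [1].

## 5. Unrestricted windings and refined sum rule

### 5.1. Sum rule at fixed numbers of turns

An arch joining $i$ to $j>i$ in a periodic pattern makes $\lfloor(j-i)/N\rfloor$ complete *turns*. The numbers of turns of the $n$ arches, sorted decreasingly, form a partition $\mu(p)$. Call $p$ *reduced* if $\mu(p)=0$. Every pattern $p$ has a reduced pattern $\bar p$, obtained by moving the right end of each arch to the left by a multiple of $N$. Thus $\bar p$ records the link pattern and the direction in which each arch goes around the cylinder. We write $m_\mu$ for the monomial symmetric polynomial.

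**Theorem 3.** *For every $z$ in the cube there are real numbers $0<\lambda_a<1$ such that*
$$D_n(y)=V\prod_{a=1}^n(\lambda_a+\lambda_a^{-1}-y-y^{-1}).\tag{5.1}$$
*For every reduced pattern $q$ and every partition $\mu$ with at most $n$ parts,*
$$\sum_{\bar p=q,\ \mu(p)=\mu}P_p=m_\mu(\lambda_1,\dots,\lambda_n)\,P_q.\tag{5.2}$$
*Consequently $\mu(p)$ is independent of $\bar p$. It has the law of the decreasing rearrangement of independent variables $W_1,\dots,W_n$ with $\mathrm{Prob}(W_a=r)=(1-\lambda_a)\lambda_a^r$, $r\ge0$.*

*Proof.* Assume first that the $z_i$ are distinct. Restrict all functions to the $N!$ permutations of $z$, so that our operators act on a finite-dimensional complex space.

Let $\eta_1,\dots,\eta_n$ be the translations attached to the right ends of the arches of $q$. By Lemma 1, for $\nu_a\geq 0$, the function $\prod_a\eta_a^{\nu_a}P_q$ is the probability of the pattern obtained by giving $\nu_a$ turns to arch $a$. Let $\mathcal M_q$ be the span of these functions. Since $P$ is summable, $\eta_a^r\to0$ on $\mathcal M_q$ as $r\to\infty$. So the eigenvalues of $\eta_a$ on $\mathcal M_q$ have modulus less than 1. By (3.2), the translations attached to the left ends act on $\mathcal M_q$ as the $\eta_a^{-1}$.

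Some $\mathcal M_q$ is nonzero. Applying Proposition 1 to a common eigenvector of the $\eta_a$ in it gives (5.1), with complex numbers $0<|\lambda_a|<1$. On every $\mathcal M_q$, Proposition 1 can now be written
$$\prod_a\frac{1-y\eta_a}{1-y\lambda_a}=\prod_a\frac{1-y\lambda_a^{-1}}{1-y\eta_a^{-1}}.$$
The left side is holomorphic for $|y|\le1$. The right side is holomorphic and bounded for $|y|\ge1$. Both are therefore constant, equal to their value 1 at $y=0$. So every symmetric polynomial in the $\eta_a$ acts on $\mathcal M_q$ as its value at the $\lambda_a$. The case of $m_\mu$ is (5.2).

The pattern of little arches from Section 2 is reduced and has positive probability. Hence (5.2) gives $m_\mu(\lambda)\ge0$ for all $\mu$, and all skew Schur polynomials are nonnegative at $\lambda$. By the dual Jacobi–Trudi formula [13], all minors of the Toeplitz matrix $(\sigma_{j-i}(\lambda))$ are nonnegative. The theorem of Aissen, Schoenberg and Whitney [14] states that a polynomial with constant term 1 whose coefficients have this property has only real negative zeros. Applied to $\prod_a(1+\lambda_ay)$, it shows that $\lambda_a>0$.

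Summing (5.2) over $\mu$ and $q$ gives
$$\sum_qP_q=\prod_a(1-\lambda_a).$$
This identity, (5.1) and (5.2) extend by continuity to coinciding $z_i$. In the limit no $\lambda_a$ equals 0, since $d_0=V\ne0$, and none equals 1, since $\sum_qP_q>0$.

Finally, (5.2) shows that the conditional probability of $\mu$ given $\bar p$ is $m_\mu(\lambda)\prod_a(1-\lambda_a)$. This is the last assertion. ∎

For example, the probability that every arch makes fewer than $r$ turns is $\prod_a(1-\lambda_a^r)$. The expected number of arches making at least $r$ turns is $\sum_a\lambda_a^r$.

### 5.2. The individual entries

Every $P_{\pi,w}$ is a Fourier coefficient of an explicit rational function.

**Theorem 4.** *For every link pattern $\pi$ and $|\omega_1|=\dots=|\omega_n|=1$,*
$$\sum_{w\in\mathbb Z^n}P_{\pi,w}\prod_a\omega_a^{w_a}=\frac1{Z_n}\prod_{a=1}^n\frac{1-\xi_a}{1-\omega_a\xi_a}\ \Psi_\pi ,$$
*the right side being defined by continuity when some $z_i$ coincide. The inverses are given by*
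$$(1-\omega X_j)^{-1}=\frac V{(-\omega)^nD_n(\omega)}\prod_{l\ne j}(1-\omega X_l).$$

*Proof.* The formula for the inverse is Proposition 1, and $D_n(\omega)\ne0$ on the unit circle by Theorem 3.

Let $F(\omega)$ be the series on the left. By (3.1), all terms of $(1-\omega_a\xi_a)F(\omega)$ with $w_a\ne0$ cancel, so this function does not depend on $\omega_a$. The factors commute, so $\prod_a(1-\omega_a\xi_a)F(\omega)$ depends on none of the $\omega_a$. Its value at $\omega=(1,\dots,1)$ is $\prod_a(1-\xi_a)\Psi_\pi/Z_n$. ∎

### 5.3. The determinant and multidegrees

The polynomial $Z_n$ is the multidegree of the Brauer loop scheme [3]. The other factors of (4.2) also have a geometric meaning. Consider the varieties of pairs of $N\times N$ matrices
$$\mathcal C_r=\{(M,M'):\ MM'=M'M=0,\ \operatorname{rank}M\le r,\ \operatorname{rank}M'\le N-r\},$$
and give both $M_{ij}$ and $M'_{ij}$ the weight $1+z_{ij}$.

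**Proposition 2.** *The coefficient $d_r$ of $D_n$ is the multidegree of $\mathcal C_r$.*

*Proof.* For subspaces $A,B\subset\mathbb C^N$ of dimensions $r$ and $N-r$, take all $M\in\mathrm{Hom}(\mathbb C^N/B,A)$ and $M'\in\mathrm{Hom}(\mathbb C^N/A,B)$. This defines a vector bundle over a product of Grassmannians, which maps properly and birationally onto $\mathcal C_r$. Equivariant localization gives the multidegree as
$$V^2\sum_{\substack{|S|=r\\|S'|=N-r}}\ \prod_{\substack{i\in S\\j\notin S'}}\frac1{1+z_{ij}}\prod_{\substack{i\in S'\\j\notin S}}\frac1{1+z_{ij}}\prod_{\substack{i\in S\\j\notin S}}\frac1{z_{ji}}\prod_{\substack{i\in S'\\j\notin S'}}\frac1{z_{ji}}.$$

On the other hand, Laplace expansion writes the coefficient of $y^r$ in $\det(yC-C^T)$ as a signed sum of the products $\det C_{S,\overline{S'}}\,\det C_{S',\overline S}$, where bars denote complements. Evaluate these minors by Cauchy's formula and multiply by $V^2/\Delta^2$. The Laplace signs cancel the signs produced by splitting the two factors $\Delta$ along $S$ and $S'$. We obtain the same sum, up to a global sign. The sign is fixed at $z=0$, where the multidegree is a degree and $d_r$ is positive by (5.1). ∎

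## 6. Conclusion

The ground state of [1] determines the ground state with windings, and the passage from one to the other is governed by the single polynomial $D_n(y)$. Its values at roots of unity give the sum rules modulo $k$, and its zeros give the law of the turns.

### 6.1. Comparison with the non-crossing case

For non-crossing loops, recording the puncture multiplies the sum rule by a second Schur function [8]. Equation (4.2) has the same shape, with one new factor for each nontrivial $k$-th root of unity up to conjugation. Our proof has no evident analogue without crossings, since it moves the end of an arch around the cylinder using the $f_i$ alone.

### 6.2. Open questions

Proposition 2 interprets the factors of the sum, but we have not identified the individual entries $\Psi^{(k)}_{\pi,w}$, $k\ge2$, with multidegrees. We have also not determined the behavior of the homogeneous $\lambda_a$ for large $n$. By Theorem 3, those closest to 1 control the largest number of turns made by an arch.

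## Appendix A. Entries for $n=1$

Put $x=z_{12}$. Then $\Psi=Z_1=1$ and
$$\xi\,1=\frac{3-x}{1-x},\qquad\xi^{-1}1=\frac{3+x}{1+x},\qquad D_1(y)=4+(1-x^2)(2-y-y^{-1}).$$
The entries, in order of increasing $w$, are
$$\Psi^{(2)}=\big(2(1-x)(2+x),\ 2(1+x)(2-x)\big),$$
$$\Psi^{(3)}=\big((1-x)(3+x),\ 1-x^2,\ (1+x)(3-x)\big).$$
Their sums are $8-4x^2$ and $7-3x^2$. At $x=0$ we have $\lambda_1=3-2\sqrt2$.

## Appendix B. Homogeneous entries for $n=2$

Here $Z_2=7$ and $(d_0,\dots,d_4)=(1,284,1350,284,1)$, so that $\lambda_a+\lambda_a^{-1}=142\pm56\sqrt6$. We label a rotation class of patterns by the lengths of its two arches, taken modulo $4k$ and up to sign. The vectors below can be checked directly to be null vectors of the Hamiltonian $\sum_i(3-2e_i-f_i)$.

For $k=2$:

| lengths | 1,1 | 1,3 | 2,2 | 3,3 |
|---|---|---|---|---|
| number of patterns | 2 | 4 | 4 | 2 |
| entry divided by 32 | 101 | 38 | 15 | 3 |

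The sum is $13440=7\cdot1920$, and the odd sector has probability $2^8/1920=2/15$.

For $k=3$:

| lengths | 1,1 | 1,3 | 1,5 | 2,2 | 2,6 | 3,3 | 3,5 | 5,5 | 6,6 |
|---|---|---|---|---|---|---|---|---|---|
| number of patterns | 2 | 4 | 4 | 4 | 4 | 2 | 4 | 2 | 1 |
| entry | 2411 | 787 | 409 | 337 | 71 | 59 | 17 | 3 | 1 |

The sum is $11431=7\cdot1633$.
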